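\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Critical coupled Hartree system]{High energy positive solutions for a
critical coupled Hartree system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A15, 35J47, 35J50}
\keywords{Hartree system; Critical exponent; Picone inequality; Brouwer's theorem.}

\begin{abstract}
Gao, Liu, Moroz and Yang proved that the system
$$
\left\{\begin{array}{l}
-\Delta u+V_1(x)u=\alpha_1(|x|^{-4}\ast u^2)u+\beta(|x|^{-4}\ast v^2)u,\\[1mm]
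-\Delta v+V_2(x)v=\alpha_2(|x|^{-4}\ast v^2)v+\beta(|x|^{-4}\ast u^2)v
\end{array}\right.
$$
in $\R^N$, $N\ge5$, has a positive solution above the least energy level when
$\beta>\max\{\alpha_1,\alpha_2\}$ and the nonnegative potentials obey an
explicit bound in $L^{N/2}$. We give a short proof under the same hypotheses.
Picone's inequality and the positivity of the Riesz energy replace the moving
sphere analysis of the limit system. One rescaling replaces the global
compactness lemma, and Brouwer's theorem on a ball of $\R^{N+1}$ replaces the
linking construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Two Bose--Einstein condensates, or two optical beams, interacting through a
response function $K$ are modelled by the Hartree system
$$
i\partial_t\Psi_j=-\Delta\Psi_j+W_j(x)\Psi_j
-\alpha_j(K\ast|\Psi_j|^2)\Psi_j-\beta(K\ast|\Psi_{3-j}|^2)\Psi_j,\qquad j=1,2.
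$$
For $K(x)=|x|^{-4}$, its standing waves solve
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-\Delta u+V_1(x)u=\alpha_1(|x|^{-4}\ast u^2)u+\beta(|x|^{-4}\ast v^2)u
&\mbox{in }\R^N,\\[1mm]
-\Delta v+V_2(x)v=\alpha_2(|x|^{-4}\ast v^2)v+\beta(|x|^{-4}\ast u^2)v
&\mbox{in }\R^N,
\end{array}\right.
\end{equation}
where $V_j$ is $W_j$ minus a frequency. We always assume that
$$
N\ge5,\qquad \alpha_1,\alpha_2>0,\qquad \beta>\max\{\alpha_1,\alpha_2\},\qquad
0\le V_1,V_2\in L^{N/2}(\R^N)\cap L^\infty_{\rm loc}(\R^N).
$$
Solutions are weak solutions in $H=D^{1,2}(\R^N)\times D^{1,2}(\R^N)$.

The local model for this problem is $-\Delta u+V(x)u=u^{(N+2)/(N-2)}$. Benci and
Cerami \cite{BC} found a positive solution when $V\ge0$ is nontrivial and small
in $L^{N/2}$, although no ground state exists. Liu and Liu \cite{LL} treated
the cubic system in $\R^4$, and the critical Choquard equation was considered
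in \cite{GSYZ,AFM}. The theorem for \eqref{sys} is due to Gao, Liu, Moroz and
Yang \cite{GLMY}. Their proof classifies the solutions of the limit system by
moving spheres, establishes a global compactness lemma in the manner of Struwe
\cite{St}, and ends with a linking argument. Chen, Guo and Li \cite{CGL} later
added small mass terms, using that classification together with global
compactness and degree theory. Our purpose is to give a simpler proof of the
theorem of \cite{GLMY}.

We begin with the facts to be quoted. Put $2^*=\frac{2N}{N-2}$,
$m=\frac{N}{N-2}$ and
$$
D(f,g)=\int_{\R^N}\int_{\R^N}\frac{f(x)g(y)}{|x-y|^4}\,dx\,dy .
$$
The following is contained in \cite[Theorem 4.3 and Corollary 5.10]{LiebLoss}.

\begin{Prop}\label{HLS}
For $f,g\in L^m(\R^N)$ one has $|D(f,g)|\le C(N,4)|f|_m|g|_m$, and the sharp
constant $C(N,4)$ is attained at $f=g=(1+|x|^2)^{2-N}$. Moreover, $D(f,f)$ is a
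positive multiple of $\int|\xi|^{4-N}|\hat f|^2d\xi$. In particular,
$D(f,f)>0$ unless $f=0$.
\end{Prop}

Let $S$ be the best constant in the Sobolev inequality
$S|f|_{2^*}^2\le\|f\|^2:=\int|\nabla f|^2$, and let $S_{H,L}=C(N,4)^{-1/2}S$.
Then
\begin{equation}\label{sharp}
D(f^2,g^2)\le S_{H,L}^{-2}\|f\|^2\|g\|^2\qquad\mbox{for }f,g\in D^{1,2}(\R^N),
\end{equation}
with equality when $f=g$ is one of the Sobolev optimizers
$$
U_{\delta,z}(x)=C_N\Big(\frac{\delta}{\delta^2+|x-z|^2}\Big)^{\frac{N-2}2},
\qquad\delta>0,\ z\in\R^N.
$$
We fix $C_N>0$ by
$\|U_{\delta,z}\|^2=D(U_{\delta,z}^2,U_{\delta,z}^2)=S_{H,L}^2$. We also use the
uniqueness theorem for the single equation, see
\cite[Theorem 1.3 and Remark 1.4]{DY} and \cite{MWX}. It is proved by moving
planes, and it is likewise an input in \cite[Section 2 and Corollary 4.3]{GLMY}.

\begin{Prop}\label{scalar}
The positive weak solutions in $D^{1,2}(\R^N)$ of
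$-\Delta w=(|x|^{-4}\ast w^2)w$ are exactly the functions $U_{\delta,z}$.
\end{Prop}

The constants
$$
k_0=\frac{\beta-\alpha_2}{\beta^2-\alpha_1\alpha_2},\qquad
l_0=\frac{\beta-\alpha_1}{\beta^2-\alpha_1\alpha_2}
$$
satisfy $\alpha_1k_0+\beta l_0=\beta k_0+\alpha_2l_0=1$. We first recover the
classification obtained in \cite{GLMY}.

\begin{thm}\label{class}
If $V_1=V_2=0$, then every positive solution $(u,v)\in H$ of \eqref{sys} equals
$(\sqrt{k_0}\,U_{\delta,z},\sqrt{l_0}\,U_{\delta,z})$ for some $\delta>0$ and
$z\in\R^N$.
\end{thm}

The energy associated with \eqref{sys} is
$$
\mathcal J(u,v)=\frac12\int\big(|\nabla u|^2+|\nabla v|^2+V_1u^2+V_2v^2\big)
-\frac14\big(\alpha_1D(u^2,u^2)+2\beta D(u^2,v^2)+\alpha_2D(v^2,v^2)\big).
$$
Let $c$ be its infimum on the Nehari manifold
$\{\bu\in H\setminus\{0\}:\mathcal J'(\bu)\bu=0\}$, and let $c_\infty$ be the
same infimum for $V_1=V_2=0$. The main theorem of \cite{GLMY} reads as follows.

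\begin{thm}\label{main}
Suppose that
\begin{equation}\label{hyp}
\begin{aligned}
0&<C(N,4)^{-\frac12}\,
\frac{(\beta-\alpha_2)|V_1|_{N/2}+(\beta-\alpha_1)|V_2|_{N/2}}
{2\beta-\alpha_1-\alpha_2}\\
&<\min\bigg\{
\sqrt{\frac{\beta^2-\alpha_1\alpha_2}{\alpha_1(2\beta-\alpha_1-\alpha_2)}},
\sqrt{\frac{\beta^2-\alpha_1\alpha_2}{\alpha_2(2\beta-\alpha_1-\alpha_2)}},
\sqrt2\bigg\}S_{H,L}-S_{H,L}.
\end{aligned}
\end{equation}
Then \eqref{sys} has a positive solution $(u,v)\in H$ with
$$
c_\infty=c<\mathcal J(u,v)<c^*:=\min\Big\{\frac{S_{H,L}^2}{4\alpha_1},
\frac{S_{H,L}^2}{4\alpha_2},2c_\infty\Big\}.
$$
\end{thm}

We keep from \cite{BC,GLMY} the energy window and the use of a barycenter as a
topological obstruction. The proof changes in three places.

First, the components of a positive solution of the limit system are ground
states of two linear Schr\"odinger operators. Testing each operator with the
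other component shows that $(\beta-\alpha_1)u^2-(\beta-\alpha_2)v^2$ has
nonpositive Riesz energy, so this function vanishes. Cross-testing of this kind
is familiar from Brezis and Oswald \cite{BO}. For uniqueness results for
subcritical local and Hartree systems, see Wei and Yao \cite{WY} and Wang and
Shi \cite{WS}.

Second, we do not decompose general Palais--Smale sequences. A nonzero weak
limit is already the solution we seek. If the weak limit is zero, a single
rescaling suffices. We find it by the pointwise estimate of Hedberg and Adams
\cite{He,Ad}; Morrey norms are used for the same purpose by Palatucci and
Pisante \cite{PP}.

Third, we index the functions $U_{\delta,z}$ by the unit ball of $\R^{N+1}$ and
take centers of mass on the sphere, a classical device of conformal geometry
\cite{Her,CY}. All the ways in which $U_{\delta,z}$ can degenerate become the
single limit $|p|\to1$. Truncated test functions and a separate concentration
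functional are then unnecessary.

We use the following notation.
\begin{itemize}
\item $|\cdot|_q$ is the norm of $L^q(\R^N)$, and integrals are over $\R^N$
unless otherwise indicated.
\item For $\bu=(u_1,u_2)\in H$, we put $|\bu|^2=u_1^2+u_2^2$ and
$\|\bu\|^2=\|u_1\|^2+\|u_2\|^2$.
\item $\|\bu\|_V^2=\|\bu\|^2+\int(V_1u_1^2+V_2u_2^2)$ defines an equivalent
Hilbert norm on $H$.
\item $E=(k_0+l_0)S_{H,L}^2$, and $t^+=\max\{t,0\}$.
\end{itemize}

Section 2 collects elementary estimates. Theorem \ref{class} is proved in
Section 3, the compactness lemma in Section 4, and Theorem \ref{main} in
Section 5.

\section{Preliminaries}

With $a_{11}=\alpha_1$, $a_{22}=\alpha_2$ and $a_{12}=a_{21}=\beta$, define
$$
P(\bu)=\sum_{i,j}a_{ij}D\big((u_i^+)^2,(u_j^+)^2\big),\qquad
J(\bu)=\tfrac12\|\bu\|_V^2-\tfrac14P(\bu),\qquad
J_\infty(\bu)=\tfrac12\|\bu\|^2-\tfrac14P(\bu).
$$
By Proposition \ref{HLS}, the functional $P$ is of class $C^1$, and its
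derivative
\begin{equation}\label{dP}
P'(\bu)\varphi=4\sum_{i,j}a_{ij}D\big(u_i^+\varphi_i,(u_j^+)^2\big)
\end{equation}
is Lipschitz on bounded subsets of $H$. Testing with negative parts shows that
a critical point $\bu$ of $J$ is nonnegative. Hence it solves \eqref{sys}, and
$\mathcal J(\bu)=J(\bu)=\frac14\|\bu\|_V^2$. The results of this section allow
$V_1=V_2=0$, so they also apply to $J_\infty$.

\begin{lem}\label{basic}
$(i)$ $P(\bu)\le\|\bu\|^4/E$ for all $\bu\in H$.

$(ii)$ If $\bu\ne0$ is a critical point of $J$ with $J(\bu)<c^*$, then both
components of $\bu$ are positive.
\end{lem}

\begin{proof}[\bf Proof]
For (i), use \eqref{sharp} and put $s=\|u_1\|^2$, $t=\|u_2\|^2$ in the identity
$$
\alpha_1s^2+2\beta st+\alpha_2t^2=\frac{(s+t)^2}{k_0+l_0}
-\frac{\big((\beta-\alpha_1)s-(\beta-\alpha_2)t\big)^2}{2\beta-\alpha_1-\alpha_2}.
$$
For (ii), suppose that $u_2=0$. Then \eqref{sharp} gives
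$\|\bu\|_V^2=P(\bu)\le\alpha_1S_{H,L}^{-2}\|\bu\|_V^4$, so that
$J(\bu)\ge S_{H,L}^2/(4\alpha_1)\ge c^*$, a contradiction. Likewise $u_1\ne0$.
Since $u_i\ge0$, $-\Delta u_i+V_iu_i\ge0$ and $V_i\in L^\infty_{\rm loc}$, the
weak Harnack inequality \cite[Theorem 8.18]{GT} bounds $u_i$ below by a
positive constant on every ball.
\end{proof}

Part (iii) of the next lemma is the usual splitting of Brezis--Lieb type
\cite{BL}.

\begin{lem}\label{weak}
Let $\bu_n\wto\bu$ in $H$ and $\br_n=\bu_n-\bu$. Then

$(i)$ $\int(V_1+V_2)|\br_n|^2\to0$;

$(ii)$ $P'(\bu_n)\varphi\to P'(\bu)\varphi$ for every $\varphi\in H$;

$(iii)$ $P(\bu_n)=P(\bu)+P(\br_n)+o(1)$.
\end{lem}

\begin{proof}[\bf Proof]
For $1\le q<2^*$, the sequence $|\br_n|^q$ is bounded in $L^{2^*/q}$ and tends
to zero in $L^1_{\rm loc}$ by Rellich's theorem. It is therefore weakly null in
$L^{2^*/q}$. The choice $q=2$ gives (i), and also $(r_{n,i}^+)^2\wto0$ in
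$L^m$. The choice $q=m$ gives $g\br_n\to0$ in $L^m$ for every $g\in L^{2^*}$.
As $|((s+t)^+)^2-(s^+)^2-(t^+)^2|\le2|st|$, we have, strongly in $L^m$,
$$
(u_{n,i}^+)^2=(u_i^+)^2+(r_{n,i}^+)^2+o(1),\qquad
u_{n,i}^+\varphi_i=u_i^+\varphi_i+o(1).
$$
Substitution in \eqref{dP} and in the definition of $P$ gives (ii) and (iii).
\end{proof}

Let $\mathbb B$ be the open unit ball of $\R^{N+1}$, and set
$$
\sigma(x)=\frac{(2x,\,|x|^2-1)}{|x|^2+1}\in\partial\mathbb B,\qquad
p=\frac{(2z,\,|z|^2+\delta^2-1)}{|z|^2+\delta^2+1}\in\mathbb B.
$$
The map $(z,\delta)\mapsto p=(p',p_{N+1})$ is a homeomorphism of
$\R^N\times(0,\infty)$ onto $\mathbb B$, with inverse
$(z,\delta)=(p',\sqrt{1-|p|^2})/(1-p_{N+1})$. We write
$Z_p=(\sqrt{k_0}\,U_{\delta,z},\sqrt{l_0}\,U_{\delta,z})$. Then $p\mapsto Z_p$
is continuous, $\|Z_p\|^2=P(Z_p)=E$, and $|Z_p|_{2^*}$ is independent of $p$.
Since
$(1+|x|^2)(1-p\cdot\sigma(x))=(1-p_{N+1})(\delta^2+|x-z|^2)$, we have
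\begin{equation}\label{ball}
Z_p(x)=\bigg(\frac{\sqrt{1-|p|^2}}{1-p\cdot\sigma(x)}\bigg)^{\frac{N-2}2}Z_0(x).
\end{equation}
Finally, define
$$
b(\bu)=|Z_0|_{2^*}^{-2^*}\int\sigma(x)|\bu(x)|^{2^*}dx\in\R^{N+1},\qquad
\theta=\frac{k_0|V_1|_{N/2}+l_0|V_2|_{N/2}}{(k_0+l_0)S}.
$$
The map $b$ is positively homogeneous of degree $2^*$ and Lipschitz on bounded
subsets of $H$.

\begin{lem}\label{bubbles}
For every $p\in\mathbb B$ one has $\|Z_p\|_V^2\le(1+\theta)E$. As $|p|\to1$,
$$
\|Z_p\|_V^2\to E\qquad\mbox{and}\qquad b(Z_p)-p\to0 .
$$
\end{lem}

\begin{proof}[\bf Proof]
The bound follows from $\int V_iU_{\delta,z}^2\le|V_i|_{N/2}S^{-1}S_{H,L}^2$.
For the limits, it suffices to consider a sequence
$p_n\to\xi\in\partial\mathbb B$. On the set $\{|\sigma-\xi|\ge\varepsilon\}$ we
have $1-p_n\cdot\sigma\ge\varepsilon^2/2-|p_n-\xi|$, so \eqref{ball} gives
$|Z_{p_n}|\le o(1)|Z_0|$ uniformly there. The probability measures
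$|Z_0|_{2^*}^{-2^*}|Z_{p_n}|^{2^*}dx$ thus give this set mass $o(1)$, for every
$\varepsilon>0$. Hence $b(Z_{p_n})\to\xi$. Also $Z_{p_n}\to0$ almost
everywhere, hence weakly in $H$, and Lemma \ref{weak}(i) gives
$\|Z_{p_n}\|_V^2\to E$.
\end{proof}

\begin{lem}\label{level}
We have $c=c_\infty=E/4$. If $\theta>0$, every positive solution $\bu$ of
\eqref{sys} satisfies $\mathcal J(\bu)>c$.
\end{lem}

\begin{proof}[\bf Proof]
For $\bu$ on the Nehari manifold, Lemma \ref{basic}(i) gives
$$
4\mathcal J(\bu)=\|\bu\|_V^2=P(|u_1|,|u_2|)\le\|\bu\|^4/E\le\|\bu\|_V^4/E .
$$
Thus $\mathcal J(\bu)\ge E/4$, strictly if $\bu$ is positive and $\theta>0$.
The positive multiple of $Z_p$ on the Nehari manifold has energy
$\|Z_p\|_V^4/(4E)$, which tends to $E/4$ as $|p|\to1$. So $c=E/4$, and the case
$V_1=V_2=0$ gives $c_\infty=E/4$.
\end{proof}

\section{Uniqueness for the limit problem}

We need Picone's inequality in the following standard form.

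\begin{lem}\label{picone}
Let $0\le A\in L^{N/2}(\R^N)$, and let $w\in D^{1,2}(\R^N)$ be a positive weak
solution of $-\Delta w=Aw$. Then $\int A\varphi^2\le\|\varphi\|^2$ for all
$\varphi\in D^{1,2}(\R^N)$, with equality for $\varphi=w$.
\end{lem}

\begin{proof}[\bf Proof]
For $\varphi\in C_c^\infty(\R^N)$ and $\varepsilon>0$, testing with
$\varphi^2/(w+\varepsilon)$ gives
$$
\int\frac{w}{w+\varepsilon}A\varphi^2
=\int|\nabla\varphi|^2
-\int\Big|\nabla\varphi-\frac{\varphi\nabla w}{w+\varepsilon}\Big|^2
\le\|\varphi\|^2 .
$$
Let $\varepsilon\to0$ and use density. Testing with $w$ gives the equality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{class}]
The system reads $-\Delta u=Au$, $-\Delta v=Bv$, where
$$
A=|x|^{-4}\ast(\alpha_1u^2+\beta v^2),\qquad
B=|x|^{-4}\ast(\beta u^2+\alpha_2v^2)
$$
belong to $L^{N/2}$ by Proposition \ref{HLS}. Lemma \ref{picone} yields
$$
\int Bu^2\le\|u\|^2=\int Au^2,\qquad \int Av^2\le\|v\|^2=\int Bv^2 .
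$$
Put $h=(\beta-\alpha_1)u^2-(\beta-\alpha_2)v^2$. Then $B-A=|x|^{-4}\ast h$, and
so
$$
D(h,h)=(\beta-\alpha_1)\int(B-A)u^2-(\beta-\alpha_2)\int(B-A)v^2\le0 .
$$
By Proposition \ref{HLS}, $h=0$. This means that
$(u,v)=(\sqrt{k_0}\,w,\sqrt{l_0}\,w)$ for some $w>0$. Since
$\alpha_1k_0+\beta l_0=1$, the first equation becomes
$-\Delta w=(|x|^{-4}\ast w^2)w$, and Proposition \ref{scalar} applies.
\end{proof}

\section{A nonlocal compactness lemma}

The rescalings $\bu\mapsto r^{\frac{N-2}2}\bu(z+r\,\cdot)$, with $r>0$ and
$z\in\R^N$, preserve $\|\cdot\|$, $P$ and the family $\{Z_p\}$.

\begin{lem}\label{nonvan}
If $\{\bu_n\}$ is bounded in $H$ and $\liminf P(\bu_n)>0$, then suitable
rescalings of the $\bu_n$ have a subsequence with nonzero weak limit.
\end{lem}

\begin{proof}[\bf Proof]
For $0\ne\bu\in H$, let $\rho=|\bu|^2$, let $\rho^*$ be its Hardy--Littlewood
maximal function, and let $M(\bu)=\sup_{r,z}r^{-2}\int_{B_r(z)}\rho$. This is
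finite by H\"older's inequality. Summing over dyadic annuli inside and outside
$B_R(x)$ gives
$$
(|\cdot|^{-4}\ast\rho)(x)\le C\big(R^{N-4}\rho^*(x)+R^{-2}M(\bu)\big).
$$
Choose $R^{N-2}=M(\bu)/\rho^*(x)$, multiply by $\rho(x)\le\rho^*(x)$ and
integrate. The maximal inequality $|\rho^*|_m\le C|\rho|_m$ then gives
$$
P(\bu)\le\beta D(\rho,\rho)\le CM(\bu)^{\frac{N-4}{N-2}}\int(\rho^*)^m
\le CM(\bu)^{\frac{N-4}{N-2}}\|\bu\|^{2^*}.
$$
Hence $\liminf M(\bu_n)>0$. In other words, there are rescalings $\tilde\bu_n$
with $\liminf\int_{B_1(0)}|\tilde\bu_n|^2>0$. By Rellich's theorem their weak
limit points are nonzero.
\end{proof}

\begin{lem}\label{compact}
Suppose that $J'(\bu_n)\to0$ and $\|\bu_n\|_V^2\to4d$, where $0<d<c^*$. Then
either $J$ has a nonzero critical point of energy at most $d$, or $d=c_\infty$
and $|b(\bu_n)|\to1$ along a subsequence.
\end{lem}

\begin{proof}[\bf Proof]
We pass to subsequences freely. Let $\bu_n\wto\bu$. By Lemma \ref{weak}(ii),
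$J'(\bu)=0$, and so $J(\bu)=\frac14\|\bu\|_V^2\le d$. If $\bu\ne0$, the first
alternative holds.

Let $\bu=0$. Lemma \ref{weak}(i) and the Cauchy--Schwarz inequality give
$\|\bu_n\|^2\to4d$ and $J_\infty'(\bu_n)\to0$. Consequently $P(\bu_n)\to4d$.
By Lemma \ref{nonvan} there are rescalings $\tilde\bu_n\wto\bw\ne0$, and they
satisfy the same three limits. As before, $\bw$ is a critical point of
$J_\infty$ with $J_\infty(\bw)\le d<c^*$. By Lemma \ref{basic}(ii) and Theorem
\ref{class}, $\bw=Z_p$ for some $p$. In particular $\|\bw\|^2=P(\bw)=E$.

By Lemma \ref{weak}(iii), both $\|\tilde\bu_n-\bw\|^2$ and
$P(\tilde\bu_n-\bw)$ tend to $\ell=4d-E\ge0$. Lemma \ref{basic}(i) gives
$\ell\le\ell^2/E$, while $d<2c_\infty$ gives $\ell<E$. Therefore $\ell=0$ and
$d=c_\infty$. Undoing the rescalings, we find $p_n\in\mathbb B$ with
$\|\bu_n-Z_{p_n}\|\to0$. Since $\bu_n\wto0$, the $p_n$ have no limit point in
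$\mathbb B$. Thus $|p_n|\to1$, and $b(\bu_n)=p_n+o(1)$ by Lemma \ref{bubbles}.
\end{proof}

\section{Existence of a positive solution}

The middle term of \eqref{hyp} equals $\theta S_{H,L}$, and
$(k_0+l_0)^{-1}=\frac{\beta^2-\alpha_1\alpha_2}{2\beta-\alpha_1-\alpha_2}$.
By Lemma \ref{level}, hypothesis \eqref{hyp} therefore says exactly that
\begin{equation}\label{d0}
\theta>0\qquad\mbox{and}\qquad d_0:=(1+\theta)^2c_\infty<c^* .
\end{equation}

We work on the sphere $\Sigma=\{\bu\in H:\|\bu\|_V=1\}$, where $P\le1/E$. With
gradients taken for $\|\cdot\|_V$, let
$$
G(\bu)=\tfrac14\nabla P(\bu)-P(\bu)\bu .
$$
This field is Lipschitz on bounded sets. It is tangent to $\Sigma$ because
$P'(\bu)\bu=4P(\bu)$. So it generates a continuous flow $\eta_t$ on $\Sigma$,
defined for all $t$, and
\begin{equation}\label{flow}
\frac{d}{dt}P(\eta_t\bu)=4\|G(\eta_t\bu)\|_V^2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
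It is enough to find a nonzero critical point of $J$ with energy at most $d_0$.
Indeed, by \eqref{d0} and Lemma \ref{basic}(ii) it is a positive solution, and
by Lemma \ref{level} its energy exceeds $c=c_\infty$. Suppose that there is no
such point, and put
$$
X=\{\bu\in\Sigma:P(\bu)\ge1/(4d_0)\}.
$$
For $\bu\in X$, the function $\bw=P(\bu)^{-1/2}\bu$ satisfies
$\|\bw\|_V^2=1/P(\bu)\in[E,4d_0]$ and $\nabla J(\bw)=-P(\bu)^{-3/2}G(\bu)$.
Lemma \ref{compact} thus has the following consequence.

\smallskip
\noindent$(\ast)$ \emph{If $\bu_n\in X$ and $G(\bu_n)\to0$, then along a
subsequence $P(\bu_n)\to1/E$ and $b(\bu_n)\ne0$.}
\smallskip

{\bf Step 1.} \emph{There is $\varepsilon>0$ such that $b$ has no zero in
$Y=\{\bu\in X:P(\bu)\ge1/E-\varepsilon\}$.}

Otherwise there are $\bu_n\in X$ with $b(\bu_n)=0$ and $P(\bu_n)\to1/E$. By
\eqref{flow}, $\int_0^1\|G(\eta_t\bu_n)\|_V^2\,dt\to0$. It follows that
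$\sup_{0\le t\le1}\|\eta_t\bu_n-\bu_n\|_V\to0$ and, $G$ being Lipschitz on
$\Sigma$, that $G(\bu_n)\to0$. This contradicts $(\ast)$.

\smallskip
{\bf Step 2.} \emph{There is $\tau>0$ such that $\eta_\tau(X)\subset Y$.}

By \eqref{flow}, both $X$ and $Y$ are forward invariant. By $(\ast)$, there is
$\mu>0$ with $\|G\|_V\ge\mu$ on $X\setminus Y$. Since $0<P\le1/E$ on $X$, no
trajectory can stay in $X\setminus Y$ up to the time $\tau=1/(4\mu^2E)$.

\smallskip
{\bf Step 3.} \emph{Brouwer's theorem gives a contradiction.}

Let $\gamma(p)=Z_p/\|Z_p\|_V$, so that $P(\gamma(p))=E/\|Z_p\|_V^4$. By Lemma
\ref{bubbles}, $\gamma$ maps $\mathbb B$ into $X$, and there is $r\in(0,1)$
such that
$$
\gamma(p)\in Y\quad\mbox{and}\quad p\cdot b(\gamma(p))>0
\qquad\mbox{for }r\le|p|<1 .
$$
Fix $R\in(r,1)$ and a continuous function $t:[0,R]\to[0,\tau]$ with $t=\tau$ on
$[0,r]$ and $t(R)=0$. For $|p|\le R$, the point $\eta_{t(|p|)}\gamma(p)$ lies
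in $Y$. This follows from Step 2 if $|p|\le r$, and from the invariance of $Y$
otherwise. By Step 1, the continuous map
$$
F(p)=b\big(\eta_{t(|p|)}\gamma(p)\big),\qquad|p|\le R,
$$
has no zero. Brouwer's theorem gives a fixed point $p$ of $-RF/|F|$. There
$|p|=R$ and $p\cdot F(p)<0$. But $F(p)=b(\gamma(p))$ when $|p|=R$, so
$p\cdot F(p)>0$. This contradiction proves the theorem.
\end{proof}

\begin{Rem}
{\rm The solution found satisfies $\mathcal J(u,v)\le(1+\theta)^2c_\infty$. The
local boundedness of $V_1$ and $V_2$ was used only in the weak Harnack
inequality; compare the similar remark in \cite{CGL}.}
\end{Rem}

\end{document}
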